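# Brown–Gitler splittings of truncated Brown–Peterson cooperations at every height

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morris, Petersen and Tatum split $BPGL\langle1\rangle\wedge BPGL\langle1\rangle$ after $p$-completion over $\mathbb C$, $\mathbb R$ and finite fields. For odd $p$ we split $BPGL\langle n\rangle\wedge BPGL\langle m\rangle$ for all $1\le n\le m$, over every base scheme and without completion. The same proof splits the classical spectrum $BP\langle n\rangle\wedge BP\langle m\rangle$ at every prime. At height one we obtain the splitting into Adams covers at every prime and over every base.

## 1. Introduction

Fix a prime $p$. Let $L$ be the $p$-local Lazard ring, graded by half the topological degree. Let $BP_*=\mathbb Z_{(p)}[v_1,v_2,\dots]\subset L$ be the subring classifying the $p$-typification, with Araki generators $v_i$ and $v_0=p$.

Let $M$ be either $MGL_{(p)}$ over a base scheme or $MU_{(p)}$. In the second case read $\Sigma^{a,d}$ as $\Sigma^a$. Choose polynomial generators $y_d$ of $L$ with $|y_d|=d$ and $y_{p^j-1}\in BP_*$. We call
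$$B_n=M/(y_d: d\ne p-1,\dots,p^n-1)$$
a *form* of $BPGL\langle n\rangle$ or $BP\langle n\rangle$.

Throughout, $1\le n\le m$, and
$$R=\mathbb Z_{(p)}[v_1,\dots,v_n],\qquad I=(v_0,\dots,v_n),\qquad \mathcal H=\mathbb F_p[t_1,t_2,\dots]\otimes\Lambda(\tau_{m+1},\tau_{m+2},\dots).$$
The bidegrees of $t_j$ and $\tau_j$ are $(2p^j-2,p^j-1)$ and $(2p^j-1,p^j-1)$. For $0\le i\le n$, let $Q_i$ be the derivation with $Q_it_j=0$ and $Q_i\tau_j=t_{j-i}^{p^i}$. As a module over the $Q_i$, $\mathcal H$ is $H_*(BP\langle m\rangle;\mathbb F_p)$.

Give $t_j$ and $\tau_j$ *weight* $p^j$, and let $\mathcal H_k$ be the part of weight $pk$. It is the $(2k(p-1),k(p-1))$-suspension of the Brown–Gitler module spanned by the monomials of weight at most $k$ in $H_*BP\langle m-1\rangle$. The problem is to realize $\mathcal H=\bigoplus_k\mathcal H_k$ by a splitting of $B_n\wedge B_m$.

### Previous results

* Classically, the height one splitting is due to Mahowald [Ma] and Kane [Ka].
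* At height two, Culver [Cu] split off the torsion as a sum of Eilenberg–Mac Lane spectra, and raised the same question for general $n\le m$. Tatum [Ta] realized the Brown–Gitler splitting of $BP\langle2\rangle\wedge BP\langle2\rangle$ after $p$-completion. She records height three as open, and I know of no later solution at any height $n\ge3$.
* Motivically, Morris–Petersen–Tatum [MPT] treat $n=m\le1$ after $p$-completion, over $\mathbb C$, $\mathbb R$ and finite fields of characteristic different from $p$. The case of $\mathbb R$ at $p=2$ is due to Li–Petersen–Tatum [LPT].

### New results

Write $H=M/(p,y_1,y_2,\dots)$.

**Theorem A.** *Let $B_n$ and $B_m$ be any forms, with $1\le n\le m$. Assume one of the following:*

1. *$M=MGL_{(p)}$ over an arbitrary scheme, and $p$ is odd;*
2. *$M=MU_{(p)}$, and $p$ is arbitrary;*
3. *$M=MGL_{(2)}$ over $\mathbb C$, and all spectra are $2$-completed.*

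*Then there is an equivalence of $M$-modules*
$$B_n\wedge B_m\simeq\bigvee_{k\ge0}B_n\wedge_MY_k .$$
*Here $Y_k$ is a finite cell $M$-module with one cell for each monomial of $\mathcal H_k$, in the same bidegree. Its cellular differential is $\sum_i v_iQ_i$ modulo $I^2$.*

*Moreover $B_n\wedge_MY_k\simeq C_k\vee V_k$. The summand $V_k$ is a sum of suspensions of $H$, indexed by a basis of $Q_0\cdots Q_n\mathcal H_k$. The summand $C_k$ is built from suspensions of $B_n$ according to a finite free resolution of a torsion-free $R$-module $N_k$. In case 2, $\pi_*C_k=N_k$, concentrated in even degrees.*

**Theorem B.** *Let $p$ be any prime and take any base scheme; $p$ need not be invertible. Let $B=BPGL\langle1\rangle$, where at $p=2$ we use the model $kgl_{(2)}$, as in [MPT]. Then, without completion,*
$$B\wedge B\simeq\bigvee_{k\ge0}\Sigma^{2k(p-1),k(p-1)}B^{\langle\nu_p(k!)\rangle}\ \vee\ V,$$
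*where $B^{\langle a\rangle}$ is the $a$-th Adams cover and $V$ is a sum of suspensions of $H\mathbb F_p$.*

Theorem A also splits every line of the $B_n$-based Adams resolution (Corollary 9).

The Hopkins–Morel equivalence $M/(y_1,y_2,\dots)\simeq H\mathbb Z_{(p)}$ identifies $H$ with $H\mathbb F_p$. It is due to Hoyois and Spitzweck when $p$ is invertible [Ho, Sp2], and to the preprint of Bachmann–Hopkins in general [BHop]. We use it for Theorem B. Cases 1 and 2 of Theorem A do not depend on it.

We do not construct Brown–Gitler *spectra*: the $Y_k$ are $M$-modules. We also leave open the case $p=2$, $m\ge2$ over a general motivic base.

### Method

We write $B_n\wedge B_m$ as a Koszul quotient by elements close to $\eta_R(v_j)$, $j>m$. These elements are not homogeneous for weight. We make them homogeneous by a change of coordinate on the formal group. The change of coordinate exists only after an extension of the coefficient ring, and a vanishing theorem for vector bundles shows that the extension has a linear retraction.

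Several ideas are borrowed. Quotients along maps from monoid rings are used as in [HHR]. Proposition 3 is a relative of the vanishing lines studied by Angeltveit–Lind [AL] and Lee [Le]. Proposition 4 uses the Bernstein–Gelfand–Gelfand correspondence in the manner of [EFS]. Lemma 6 was suggested by the ring stack $W/p$ of Drinfeld and Bhatt–Lurie.

## 2. Koszul quotients

We work in graded, sometimes bigraded, $p$-local spectra. Elements and ring maps are homogeneous. "Commutative" means $E_\infty$, and a "shift" is a suspension combined with a change of grading. If $E$ is commutative and $f$ is a sequence in $\pi_0E$, then $E/(f)$ is the tensor product over $E$ of the cofibers $E/f_j$.

For connective $E$, the *chains* of a connective $E$-module $X$ are $\pi_0E\otimes_EX$. Their $H_0$ is $\pi_0X$, and they detect equivalences. The chains of $E/(f)$ are the Koszul complex. We will use the following observation.

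**(∗)** If the chains of $X$ are a module $N$ in homological degree $0$, then any finite-length free resolution of $N$ is realized by a cell structure on $X$. Indeed, lift the generators to $\pi_0X$, pass to the fiber, and repeat.

Call a commutative ring spectrum *good* if its $\pi_1$ has no $2$-torsion. This is automatic for odd $p$. Fix a good connective ring $\Bbbk$, in grading $0$, with $\pi_0\Bbbk=\mathbb Z_{(p)}$.

A *polynomial ring* $P$ means one over $\mathbb Z_{(p)}$ on a chosen countable set of variables $x_i$. Let $\Bbbk[P]=\bigotimes_i\Bbbk[x_i]$ be the monoid algebra on its monomials. It is good, and $\pi_0\Bbbk[P]=P$.

Each $\Bbbk[x_i]$ is a free $E_1$-algebra. So for a commutative $\Bbbk$-algebra $E$, a ring map $\alpha:P\to\pi_0E$ gives a *standard* $E_1$-map
$$\alpha_!:\bigotimes_i\Bbbk[x_i]\to\bigotimes_iE\to E .$$
Taking $P=\mathbb Z_{(p)}[x_j]$ and $x_j\mapsto f_j$, we have $E/(f)\simeq E\otimes_{\Bbbk[P]}\Bbbk$.

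**Lemma 1.** *If $E$ is good and $f$ is a sequence in $P$, then $E\otimes_{\Bbbk[P]}\Bbbk[P]/(f)\simeq E/(\alpha f)$ as $E$-modules under $E$.*

*Proof.* It suffices to show that $\alpha_!\beta_!\simeq(\alpha\beta)_!$ as $E_1$-maps, for every map $\beta:P'\to P$ of polynomial rings.

Call an $E_1$-map $\phi$ between commutative algebras *multiplicative* if $\phi\mu\simeq\mu(\phi\otimes\phi)$ as $E_1$-maps, where $\mu$ is multiplication. Commutative algebra maps are multiplicative. So are composites and tensor products of multiplicative maps.

Every $\phi:\Bbbk[x]\to E$ is multiplicative. To see this, note that $\Bbbk[x,x']$ is obtained from the free $E_1$-algebra on $x,x'$ by attaching one cell along $xx'-x'x$. A map out of it therefore consists of two elements and a path between their two products. Now $\phi$ factors through the free commutative algebra $\Bbbk[\coprod_rB\Sigma_r]$. Hence $\phi\mu$ and $\mu(\phi\otimes\phi)$ agree on the generators, and their paths differ by the image of an element of $\pi_1B\Sigma_2$. That image is zero because $E$ is good.

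It follows that $\alpha_!$ is multiplicative on any finite set of variables. Thus $\alpha_!\beta_!\simeq(\alpha\beta)_!$ on the first $r$ variables of $P'$, for each $r$.

There is no $\lim^1$ ambiguity. Restriction of mapping spaces from $r+1$ variables to $r$ has a section, given by multiplying with the chosen map on the last variable. This section preserves the components in question, so restriction is surjective on their fundamental groups. ∎

**Lemma 2.** *Let $E$ be a good $\Bbbk$-algebra, and suppose each $g_j$ lies in the ideal $(f)\subset\pi_0E$. Then $E/(f,g)$ is a sum of shifts of $E/(f)$, one of which is the canonical copy.*

*Proof.* By Lemma 1 it suffices to treat the universal case $g_j=\sum_lr_{jl}f_l$, where the $r_{jl}$ and $f_l$ are the variables of a polynomial ring $P$. In that case $\Bbbk[P]/(f)=\Bbbk[r_{jl}]$ is a commutative $\Bbbk[P]$-algebra in which all $g_j$ vanish. ∎

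A *polynomial $R$-algebra* is a polynomial ring whose variables include $v_1,\dots,v_n$. The two lemmas give the following.

**(∗∗)** Let $\alpha:P\to P'$ be a map of polynomial $R$-algebras with $\alpha(f)\subset(f')$. Then there is a $\Bbbk[R]$-linear map $\Bbbk[P]/(f)\to\Bbbk[P']/(f')$ inducing $\alpha$ on $\pi_0$.

## 3. The linear complex

Let $S=\mathbb F_p[u_0,\dots,u_n]$ and
$$\ell_j=\sum_{i=0}^nu_it_{j-i}^{p^i}\qquad(j>m).$$
The Koszul complex of the $\ell_j$ is $S\otimes\mathcal H$ with differential $\sum u_iQ_i$. We call it the *linear complex*. Its homological degree counts the $\tau$'s.

Let $\Omega=\operatorname{Spec}S\setminus\{0\}$. At a point of $\Omega$, let $i$ be least with $u_i\neq0$. Then $\ell_j/u_i$ is monic in $t_{j-i}$ and otherwise involves only earlier variables. So the $\ell_j$ form a regular sequence in every fiber. Hence the finite complex $\mathcal O_\Omega\otimes\mathcal H_k$ resolves a vector bundle $\mathcal M_k$, and
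$$\mathcal M:=\bigoplus_k\mathcal M_k=\mathcal O_\Omega[t]/(\ell).$$

**Proposition 3.** *Let $n=m$. Define a grading $\omega$ by*
$$\omega(u_i)=p^i,\qquad\omega(t_j)=p^j-1,\qquad\omega(\tau_j)=p^j.$$
*Then the part of $\operatorname{Hom}_S(S\otimes\mathcal H_k,S)$ of $\omega$-degree zero has no cohomology in positive degrees.*

*Proof.* We use $\omega$-graded sheaves on $\Omega$, and "cohomology" means its part of degree zero. Call a bundle *positive* if it is a finite sum of bundles $\mathcal O(a)$ with $a\ge0$. Positive bundles have no higher cohomology, and $H^0(\mathcal O(a))=S_a$. Since $\Omega$ has finite cohomological dimension, a sheaf with a left resolution by positive bundles, possibly infinite, also has no higher cohomology.

The dual of $\mathcal O\otimes\mathcal H_k$ is a right resolution of $\mathcal M_k^\vee$ by positive bundles. So we must show that $\mathcal M_k^\vee$ has no higher cohomology.

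*Step 1: additive polynomials.* For $j\ge1$, take the free sheaf on the monomials $t_{j-i}^{p^i}$, $0\le i<j$. Let $\mathcal P_j$ be its quotient by the relations $\ell_{j-i}^{p^i}$, $0\le i<j-m$. These relations have distinct leading monomials in each fiber, so $\mathcal P_j$ is a vector bundle.

If $j\le m$, then $\mathcal P_j^\vee$ is positive. If $r=j-m>0$, all $r$ relations have $\omega$-degree $p^j$, and there is an exact sequence
$$0\to\mathcal P_j^\vee(-p^j)\to\mathcal V\to\mathcal O^r\to0,\qquad\mathcal V=\bigoplus_{i=0}^{j-1}\mathcal O(-p^i).$$
The Buchsbaum–Rim complex of a surjection $\mathcal V\to\mathcal O^r$ resolves its kernel, with $s$-th term a sum of copies of $\Lambda^{r+1+s}\mathcal V$ [Ei, Theorem A2.10]. Since
$$p^j>1+p+\dots+p^{j-1},$$
this gives a left resolution of $\mathcal P_j^\vee$ by positive bundles.

*Step 2: a filtration.* Taking $p$-th powers of additive polynomials gives $p$-linear maps $\varphi:\mathcal P_j\to\mathcal P_{j+1}$, and
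$$\mathcal M=\operatorname{Sym}\Big(\bigoplus_j\mathcal P_j\Big)\Big/\big(x^p-\varphi(x)\big).$$
Choose local bases of the $\mathcal P_j$; only finitely many $j$ matter in each weight. The relations for the basis elements have pairwise coprime leading terms $x^p$. So the monomials with all exponents below $p$ form a local basis of $\mathcal M$.

Write $T(\mathcal P)=\operatorname{Sym}(\mathcal P)/(x^p:x\in\mathcal P)$. Filtering by monomial length and dualizing gives a finite filtration of $\mathcal M_k^\vee$ with quotients
$$\bigotimes_jT^{e_j}(\mathcal P_j)^\vee,\qquad\sum_je_jp^j=pk.$$

*Step 3: resolving the quotients.* By Dold–Kan, Step 1 gives a simplicial resolution of each $\mathcal P_j^\vee$ by positive bundles. On affine open sets it is a simplicial homotopy equivalence. Apply $\mathcal E\mapsto T^{e_j}(\mathcal E^\vee)^\vee$ levelwise, and take the levelwise tensor product over $j$. These operations preserve simplicial homotopy equivalences and positive bundles. Each quotient in Step 2 therefore has a left resolution by positive bundles. ∎

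We return to general $n\le m$, and identify $S$ with $\operatorname{gr}_IR$ by $u_i\mapsto v_i$.

**Proposition 4.** *Let $K$ be a complex of graded free $R$-modules, of finite type, with $K/IK$ equal to $\mathcal H$ or to some $\mathcal H_k$. Suppose its differential is $\sum v_iQ_i$ modulo $I^2$. Put $W=Q_0\cdots Q_n(K/IK)$.*

*(a) Reduction modulo $I$ maps $\Theta=H_{>0}(K)\oplus\operatorname{tors}_RH_0(K)$ isomorphically onto $W$.*

*(b) Let $\mathbf E$ be a connective commutative ring with $\pi_0\mathbf E=R$, and put $\mathbf H=\mathbf E/(v_0,\dots,v_n)$. Let $X$ be a connective $\mathbf E$-module with chains $K$, such that $\mathbf H\otimes_{\mathbf E}X$ is a sum of shifts of $\mathbf H$. Then $X\simeq\mathbf C\oplus\mathbf V$. Here $\mathbf V$ is a sum of shifts of $\mathbf H$ indexed by a basis of $W$, and the chains of $\mathbf C$ are the module $H_0(K)/\mathrm{torsion}$.*

*Proof.* We write $\mathcal H$ for $K/IK$ in both cases.

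(a) We first show that all torsion in the homology of the linear complex lies in $W\subset S_0\otimes\mathcal H$. Give the $u_i$ degree one and work on $\mathbb P^n$. For $e\ge0$ there is a hypercohomology spectral sequence
$$E_1^{-s,q}=\mathcal H^{(s)}\otimes H^q(\mathcal O(e-s))\Longrightarrow H^{q-s}(\mathcal M(e)),$$
where $\mathcal H^{(s)}$ is the part of homological degree $s$. The row $q=0$ is a strand of the linear complex and occupies $s\le e$. The only other row is $q=n$, which occupies $s\ge e+n+1$.

So the only possible differential between the rows goes from a quotient of $\mathcal H^{(e+n+1)}$ into $\mathcal H^{(e)}$. Apply naturality to the $\Lambda(Q_0,\dots,Q_n)$-submodule generated by an element $x$. It shows that this differential sends $x$ to a multiple of $Q_0\cdots Q_nx$.

The abutment vanishes in negative total degree, and $\bigoplus_eH^0(\mathcal M(e))$ is torsion-free. Thus the positive-degree homology of the linear complex, and the torsion in its $H_0$, lie in $W$.

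Now consider $K$. Projection of the Koszul resolution of $R/I$ to its top term gives an $R$-linear Bockstein $\partial:\mathcal H^{(s+n+1)}\to H_s(K)$. Its image is killed by $I$, and its reduction modulo $I$ is $\pm Q_0\cdots Q_n$. So every element of $W$ is the reduction of an element of $\Theta$.

Consequently every homogeneous cycle of the linear complex in positive homological degree is the $I$-adic leading form of a cycle of $K$. It follows that the leading form of any nonzero boundary $dy$ is a boundary in the linear complex: subtract cycles from $y$ until its order is one less than that of $dy$.

Let $z$ represent an element of $\Theta$. Its leading form is a cycle of the linear complex. If $z$ has homological degree zero, this cycle gives a torsion class, by the previous paragraph applied to a relation $rz=dy$. In all cases, then, the leading form lies in $W$ if $z\notin IK$, and is a boundary if $z\in IK$.

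In the second case we can subtract boundaries to raise the order of $z$ indefinitely. Each degree of $K$ is a finitely generated $\mathbb Z_{(p)}$-module, so $z$ is a boundary by Krull's intersection theorem. This proves (a).

(b) Choose a linear section $W\to\mathcal H$ of $Q_0\cdots Q_n$ and a linear retraction $\mathcal H\to W$. Realize them by integer matrices between sums of shifts of $\mathbf H$. Using the top-cell projection and the bottom-cell inclusion of $\mathbf H$, we obtain maps
$$\mathbf V\to(\text{a shift of }\mathbf H\otimes X)\xrightarrow{\ \partial\ }X\to\mathbf H\otimes X\to\mathbf V.$$
The composite is an equivalence on chains, so $\mathbf V$ splits off. By (a), it accounts for exactly $\Theta$. ∎

## 4. Linearizing the right unit

Let $y_d$ and $y'_d$ be the generators defining $B_n$ and $B_m$. We may assume that $y_{p^i-1}=v_i$ for $i\le n$, and that $y'_{p^j-1}\equiv v_j$ modulo decomposables. Then $R$ is the quotient of $L$ by the $y_d$ killed in $B_n$. Let $F$ be the $p$-typical formal group law classified by $BP_*\to L\to R$. We have
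$$[p](x)={\sum_{i\ge0}}^Fv_ix^{p^i}$$
by [Ra, A2.2.4]. For $i>n$, the image of $v_i$ lies in $I^2$ for degree reasons.

A *curve* over a graded $R$-algebra is a series $\gamma(x)=\sum^F_{j\ge0}\gamma_jx^{p^j}$ with $|\gamma_j|=p^j-1$. We call the $\gamma_j$ its coordinates. Curves form a group under $+_F$, and are preserved by the substitutions $x\mapsto cx^{p^l}$ with $|c|=p^l-1$. The coordinates of $[p]\gamma$ always vanish modulo $I$. Call $\gamma$ *short modulo $J$* if the coordinates of $[p]\gamma$ of index greater than $m$ lie in the ideal $J$.

Put $A=R\otimes_{BP_*}BP_*BP=R[t_1,t_2,\dots]$. For $j>m$ define two elements of $A$:

* $z_j=\eta_R(y'_{p^j-1})$;
* $f_j$, the $j$-th coordinate of $[p]\big(\sum^F_{l\ge1}t_lx^{p^l}\big)$.

Rescaling $x$ shows that $f_j$ is homogeneous of weight $p^j$, where $R$ has weight zero.

The universal strict isomorphism $\theta(x)=x+_F\sum^F_{l\ge1}t_lx^{p^l}$ satisfies
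$$[p]\theta(x)={\sum_{j\ge0}}^F\theta\big(\eta_R(v_j)x^{p^j}\big).\tag{1}$$
Reducing these formulas modulo $I$ and $I^2$ gives $\eta_R(v_j)\in IA$ and
$$z_j\equiv f_j\equiv\sum_{i=0}^nv_it_{j-i}^{p^i}\pmod{I^2A}.\tag{2}$$

Set $\mathbb K(z)=\Bbbk[A]/(z)$ and $\mathbb K(f)=\Bbbk[A]/(f)$. The second is graded by weight, so it is a sum $\bigoplus_k\mathbb K_k$. The summand $\mathbb K_k$ is a finite $\Bbbk[R]$-module with cells indexed by the monomials of $\mathcal H_k$. We will prove that $\mathbb K(z)\simeq\mathbb K(f)$.

**Definition.** Let $P$ be a polynomial $R$-algebra. A *split extension* of $P$ consists of a polynomial ring $P'=P[c]$, on some new variables $c$, and a sequence $g$ in $P'$ with the following property. There is a $\Bbbk[P]$-linear map
$$\lambda:\Bbbk[P']/(g)\to\Bbbk[P]$$
such that the induced map $P'\to P$ is congruent modulo $IP$ to evaluation at $c=0$.

Split extensions compose. If $(P'',g')$ is a split extension of $P'$, tensor its map over $\Bbbk[P']$ with $\Bbbk[P']/(g)$ and follow by $\lambda$. This makes $(P'',(g,g'))$ a split extension of $P$.

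**Lemma 5.** *Let $\gamma$ be a curve over $P$ with $\gamma_0=1$, and let $J\subset P$ be an ideal. Suppose*
$$[p]\gamma(x)\equiv{\sum_{j\ge0}}^F\gamma(w_jx^{p^j})\pmod J,$$
*where $w_j\in IP$ has degree $p^j-1$. Suppose that for $j>m$ each $w_j$ is a homogeneous polynomial in $w_1,\dots,w_m$ over $\mathbb Z_{(p)}$. Then there are a split extension $(P[c],g)$ and a curve $\gamma'$ over $P[c]$ such that $\gamma'_0=1$, $\gamma'|_{c=0}=\gamma$, and $\gamma'$ is short modulo $(J,g)$.*

*Proof.* Adjoin $c_1,c_2,\dots$ with $|c_l|=p^l-1$, put $c_0=1$, and set $\gamma'(x)=\sum^F_l\gamma(c_lx^{p^l})$. Then
$$[p]\gamma'(x)\equiv{\sum_{i,l\ge0}}^F\gamma\big(w_ic_l^{p^i}x^{p^{i+l}}\big)\pmod J.\tag{3}$$
For $j>m$, let $g_j$ be the $j$-th coordinate of the right side. It remains to construct $\lambda$.

*A homogeneous version.* Let $U=P[u_0,\dots,u_m]$ with $|u_i|=p^i-1$, and put $\mathfrak u=(u_0,\dots,u_m)$. Map $U$ to $P$ by $u_i\mapsto w_i$. Give $U[c]$ a second grading by
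$$\omega(P)=0,\qquad\omega(u_i)=p^i,\qquad\omega(c_l)=p^l-1.$$

For $j>m$, the element $w_j$ lifts to an element $u_j\in\mathfrak u^2$ with $\omega(u_j)=p^j$. Indeed, consider a monomial $w_{i_1}\cdots w_{i_r}$ of degree $p^j-1$, with $m\ge i_1\ge\dots\ge i_r$. Then $\sum_sp^{i_s}\ge p^j$. Each term of this sum divides $p^j$ and all earlier terms, so some initial partial sum equals $p^j$. That partial sum has at least two terms. Replace the corresponding factors $w_i$ by $u_i$.

Replace every $w_i$ by $u_i$ on the right side of (3), and call the resulting coordinates $G_j$. Assigning $\omega(x)=-1$ shows that $\omega(G_j)=p^j$. Since $\gamma_0=1$,
$$G_j\equiv\sum_{i=0}^mu_ic_{j-i}^{p^i}\pmod{\mathfrak u^2}\qquad(j>m).\tag{4}$$

*Vanishing.* Let $\bar K$ be the Koszul complex of $(G_j)_{j>m}$ over $U[c]$, modulo the subcomplex $U\cdot1$. We claim that for every $\mathbb Z_{(p)}$-module $\pi$,
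$$H^s\operatorname{Hom}_U(\bar K,U\otimes\pi)=0\qquad(s\ge1),\tag{5}$$
where the homomorphisms preserve both gradings.

Filter the values of cochains by powers of $\mathfrak u$. This filtration is complete, since it is finite on the possible values at each basis monomial. The differential raises filtration by one.

By (4), the associated graded complex is the degree-zero part of $\prod_{k\ge1}(P\otimes\pi\otimes D_k)$. Here $D_k$ is the complex of Proposition 3, formed over $\mathbb Z_{(p)}$ instead of $\mathbb F_p$. It is a bounded complex of finite free modules whose reduction modulo $p$ is exact in positive degrees. It is therefore split exact in positive degrees. So the associated graded complex is exact in positive degrees, and completeness gives (5).

*The retraction.* We construct a bigraded $\Bbbk[U]$-linear retraction of the unit
$$\Bbbk[U]\to\Bbbk[U[c]]/(G_j:j>m)$$
by lifting through the Postnikov tower of $\Bbbk[U]$. The obstruction at stage $s\ge0$ lies in $H^{s+1}\operatorname{Hom}_U(\bar K,U\otimes\pi_s\Bbbk)$, which vanishes by (5). Passing to the limit gives the retraction.

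A nonconstant monomial in the $c_l$ has positive $\omega$-degree, so the retraction sends it into $\mathfrak u$. Now forget $\omega$ and base change along the standard map $\Bbbk[U]\to\Bbbk[P]$. Lemma 1 identifies the source of the retraction with $\Bbbk[P[c]]/(g)$. Since $\mathfrak u$ maps into $IP$, this is the required $\lambda$. ∎

A difference of short curves need not be short, because formal subtraction produces carries. The next lemma removes them.

**Lemma 6.** *Let $j\ge1$, and let $a,a'\in IP$ have degree $p^j-1$. There are a split extension $(P',g)$, an element $a''\in P'$ and a curve $\epsilon$ over $P'$ with*
$$ax^{p^j}-_Fa'x^{p^j}\equiv a''x^{p^j}+_F[p]\epsilon(x)\pmod{(g)}.$$
*Moreover $\epsilon_0=0$, and $\epsilon$ vanishes when the new variables are set to zero.*

*Proof.* First regard $a,a'$ as variables, and put $U=\mathbb Z_{(p)}[a,a']$. Adjoin a variable $a''$ of the same degree, and the coordinates of a $p$-typical Witt vector $\xi=(\xi_0,\xi_1,\dots)$ with $|\xi_l|=p^l(p^j-1)$. Let $g_l$ be the difference of the $l$-th coordinates of the Witt vectors
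$$[a'']+p\xi\qquad\text{and}\qquad[a]-[a'],$$
where brackets denote Teichmüller representatives.

Modulo $(p,a,a')$ the sequence $g$ is $a'',\xi_0^p,\xi_1^p,\dots$, which is regular. By graded Nakayama applied to chains, $\Bbbk[U[a'',\xi]]/(g)$ is a free $\Bbbk[U]$-module. A basis is given by the monomials in the $\xi_l$ with exponents below $p$. Projection to the basis element $1$ sends elements of positive degree into $(a,a')$. Base change to $P$, using Lemma 1, gives a split extension.

Cartier theory [Ha] gives a natural additive map $\xi\mapsto\langle\xi\rangle(x)$ from Witt vectors to $p$-typical curves of $F$, sending $[a]$ to $ax$. Explicitly, if $\log_Fx=\sum\mu_ix^{p^i}$, then
$$\log_F\langle\xi\rangle(x)=\sum_i\mu_i\operatorname{gh}_i(\xi)x^{p^i},$$
where $\operatorname{gh}_i$ is the $i$-th ghost component. Take $\epsilon(x)=\langle\xi\rangle(x^{p^j})$. ∎

**Proposition 7.** *There is a $\Bbbk[R]$-linear map $\mathbb K(f)\to\mathbb K(z)$ which induces the identity of $\mathbb F_p[t]$ on $\pi_0/I$.*

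*Proof.* Modulo $(z)$, each $\eta_R(v_j)$ with $j>m$ is a polynomial in $\eta_R(v_1),\dots,\eta_R(v_m)$. By (1), Lemma 5 therefore applies to $\theta$ with $J=(z)$, and gives a curve $\theta'$. Over the resulting extension, apply Lemma 5 again to the curve $\iota(x)=x$, with $w_j=v_j$ and $J=0$. This gives a curve $\iota'$.

Both $[p]\theta'$ and $[p]\iota'$ have zeroth coordinate $p$. So, modulo $z$ and the relations adjoined so far,
$$[p](\theta'-_F\iota')\equiv{\sum_{1\le j\le m}}^F\big(a_jx^{p^j}-_Fa_j'x^{p^j}\big),$$
where the $a_j$ and $a'_j$ vanish modulo $I$. Apply Lemma 6 to each of these $m$ terms, obtaining curves $\epsilon^{(j)}$. Let $(P',g)$ be the composite split extension of $A$, and put
$$\delta=\theta'-_F\iota'-_F{\sum_j}^F\epsilon^{(j)}.$$
Then $\delta_0=0$, and $\delta$ is short modulo $(z,g)$. Setting all new variables to zero turns $\delta$ into $\sum^F_{l\ge1}t_lx^{p^l}$.

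Define an $R$-algebra map $\alpha:A\to P'$ by $t_l\mapsto\delta_l$. Shortness of $\delta$ says exactly that $\alpha(f_j)\in(z,g)$ for $j>m$. Using (∗∗), we obtain
$$\mathbb K(f)\to\Bbbk[P']/(z,g)=\Bbbk[P']/(g)\otimes_{\Bbbk[A]}\mathbb K(z)\xrightarrow{\lambda\otimes1}\mathbb K(z).$$
On $\pi_0/I$ this is $\alpha$ followed by setting the new variables to zero, which is the identity. ∎

**Theorem 8.** *As $\Bbbk[R]$-modules, $\mathbb K(z)\simeq\bigoplus_k\mathbb K_k$. Each $\mathbb K_k$ splits as $\mathbf C_k\oplus\mathbf V_k$ as in Proposition 4(b).*

*Proof.* By (2) and Lemma 2, Proposition 4(b) applies to $\mathbb K(z)$. Using Lemma 2 with the additional weight grading, it applies to each $\mathbb K_k$. We get
$$\mathbb K(f)\simeq\mathbf C(f)\oplus\mathbf V,\qquad\mathbb K(z)\simeq\mathbf C(z)\oplus\mathbf V,$$
with the same $\mathbf V$, indexed by a basis of $Q_0\cdots Q_n\mathcal H$.

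The map of Proposition 7 is surjective on $\pi_0$ by graded Nakayama. Its component $\mathbf C(f)\to\mathbf C(z)$ therefore induces on chains a surjection
$$\big(A/(f)\big)/\mathrm{torsion}\to\big(A/(z)\big)/\mathrm{torsion}.$$
By (2) and degree, each of $f_j$ and $z_j$ is a unit multiple of $pt_j$ plus a polynomial in the earlier $t$'s. So both sides become $R[t_1,\dots,t_m]\otimes\mathbb Q$ after rationalization. They are thus torsion-free of the same finite rank in each degree, and the surjection is an isomorphism. Hence $\mathbf C(f)\simeq\mathbf C(z)$. ∎

Define $N_k$ to be the part of $\big(A/(f)\big)/\mathrm{torsion}$ of weight $pk$. It is the module of chains of $\mathbf C_k$.

## 5. Proof of Theorem A

In case 1 it suffices to work over $\operatorname{Spec}\mathbb Z$, since base change preserves $MGL$, colimits and smash products. We use two standard facts, which hold for $MU$ as well.

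* The objects $\Sigma^{2d,d}M$, $d\in\mathbb Z$, form a graded commutative ring. It is the Thom spectrum of $K$-theory, graded by rank [BHoy, §16].
* Let $(L,\Gamma=L[b_1,b_2,\dots])$ be the Hopf algebroid of formal group laws and strict isomorphisms. It maps to $(\pi_{2*,*}M,\pi_{2*,*}(M\wedge M))$ compatibly with both units, and $M\wedge M$ is free over $M$ on the monomials in the $b_i$ [NSØ, §6].

By the first fact, $d\mapsto\Sigma^{2d,d}M$ extends to a symmetric monoidal, colimit-preserving functor from graded spectra to $M$-modules. Its right adjoint $\mathcal G$ is lax symmetric monoidal, preserves colimits, and satisfies $\pi_s\mathcal G(X)_d=\pi_{2d+s,d}X$.

For a commutative $M$-algebra $E$, put $\mathbf E=\mathcal G(E)$ and $\boldsymbol\Gamma=\mathcal G(E\wedge M)$. We get a symmetric monoidal, colimit-preserving functor $|{-}|$ from $\mathbf E$-modules to $E$-modules. By the second fact, $\boldsymbol\Gamma$ is free over $\mathbf E$ and $|\boldsymbol\Gamma|\simeq E\wedge M$.

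Take $E=M$ in cases 1 and 2. In case 3 take $E=M^\wedge_2$, whose homotopy $L\otimes\mathbb Z_2[\tau]$ lies in even topological degrees [HKO]. In all three cases $\mathbf E$ and $\boldsymbol\Gamma$ are good. So is
$$\Bbbk=\tau_{\ge0}\mathbf E_0\times_{\pi_0\mathbf E_0}\mathbb Z_{(p)}.$$

Functoriality of $p$-typification gives a map $(BP_*,BP_*BP)\to(L,\Gamma)$ of Hopf algebroids. The ring $\Gamma$ is polynomial over $L$ on the $t_j$ together with the $\eta_R(y'_d)$ for which $d+1$ is not a power of $p$. Indeed, modulo decomposables and the maximal ideal of $L$, these elements are unit multiples of the $b_d$.

Use these elements and the $y_d$ as the variables of $\Gamma$. The standard maps then give $\mathbf E\otimes_{\Bbbk[L]}\Bbbk[\Gamma]\simeq\boldsymbol\Gamma$.

Let $y$ and $y'$ denote the sequences killed in $B_n$ and $B_m$. Killing first those members of $(y,\eta_Ry')$ which are variables shows that $\Bbbk[\Gamma]/(y,\eta_Ry')\simeq\mathbb K(z)$. By Lemma 1,
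$$\boldsymbol\Gamma/(y,\eta_Ry')\simeq\mathbf E\otimes_{\Bbbk[L]}\mathbb K(z)\simeq\mathbf E/(y)\otimes_{\mathbf E}\big(\mathbf E\otimes_{\Bbbk[R]}\mathbb K(z)\big).$$
The second equivalence holds because $\Bbbk[L]=\Bbbk[y]\otimes\Bbbk[R]$, with $\Bbbk[y]$ acting on $\mathbb K(z)$ through its augmentation.

The left side realizes to $E\wedge_M(B_n\wedge B_m)$. Put $Y_k=|\mathbf E\otimes_{\Bbbk[R]}\mathbb K_k|$. Theorem 8 gives the splitting, and (2) gives the cellular differential.

The summands $\mathbf C_k$ and $\mathbf V_k$ give $C_k$ and $V_k$, and (∗) gives the cell structure of $C_k$. In case 2, the homotopy spectral sequence of that cell structure has a free resolution of $N_k$ as its $E_1$-page. Hence $\pi_*C_k=N_k$. ∎

**Corollary 9.** *In the situation of Theorem A, let $B=B_n=B_m$, and let $\bar B$ be the cofiber of the unit. Then*
$$B\wedge\bar B^{\wedge r}\simeq\bigvee_{k_1,\dots,k_r\ge1}B\wedge_MY_{k_1}\wedge_M\dots\wedge_MY_{k_r}.$$

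*Proof.* In grading zero, both sides of Theorem 8 have $\pi_0=\mathbb Z_{(p)}\cdot1$. So the unit of the second factor of $B\wedge B$ is the inclusion of the summand $k=0$, up to a unit. This is the case $r=1$. For larger $r$, use $(B\wedge_MY)\wedge\bar B\simeq Y\wedge_M(B\wedge\bar B)$ and induction. ∎

## 6. Proof of Theorem B

Let $n=m=1$, so that $I=(p,v_1)$. We work over $\mathbb Z$ and then base change. For schemes on which $p$ is invertible one may work over $\mathbb Z[1/p]$ instead, and avoid [BHop].

### The modules $N_k$

Rationally, $A/(f)=\mathbb Q[v_1,t_1]$. Degree and weight force
$$t_j=\kappa_j\,(v_1/p)^{(p^{j-1}-1)/(p-1)}\,t_1^{p^{j-1}},\qquad\kappa_j\in\mathbb Q.$$
Use the Gauss valuation in which $p$ and $v_1$ have value $1$ and $t_1$ has value $0$. By (2) and induction, every $t_j$ has value $0$. So $\kappa_j$ is a $p$-local unit.

A monomial of weight $pk$ with $r$ factors is therefore a unit times $(v_1/p)^{(k-r)/(p-1)}t_1^k$. The number $r$ runs, in steps of $p-1$, from the base-$p$ digit sum of $k$ up to $k$. By Legendre's formula the exponents that occur are $0,1,\dots,\nu_p(k!)$. Hence
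$$N_k\cong I^{\nu_p(k!)},\quad\text{shifted up in degree by }k(p-1).\tag{6}$$

### Adams covers

Let $\mathfrak m^a\subset\mathbb S[u_0,u_1]$ be spanned by the monomials of polynomial degree at least $a$. Base change along the standard map $\mathbb S[u_0,u_1]\to\mathcal G(M)$, $u_i\mapsto v_i$, and realize. This gives $M$-modules $Z_a$. Put $B^{\langle a\rangle}=B\wedge_MZ_a$. There are cofiber sequences
$$B^{\langle a+1\rangle}\to B^{\langle a\rangle}\to\bigvee_{i=0}^a\Sigma^{2i(p-1),i(p-1)}H\mathbb F_p.$$

We check that this is an Adams tower. The module $\mathfrak m^a$ is the cofiber of its usual linear presentation. So $\mathbb S\otimes_{\mathbb S[u_0,u_1]}\mathfrak m^a$ consists of copies of $S^0$ in polynomial degree $a$ and copies of $S^1$ in polynomial degree $a+1$. The map $\mathfrak m^{a+1}\to\mathfrak m^a$ therefore becomes null after base change to $\mathbb S$.

Both $p$ and $v_1$ vanish in the commutative $M$-algebra $H\mathbb F_p\wedge M$. The standard map from $\mathbb S[u_0,u_1]$ to its graded ring thus factors through $\mathbb S$. So $H\mathbb F_p\wedge Z_{a+1}\to H\mathbb F_p\wedge Z_a$ is a null map of $M$-modules, and the same holds for $B^{\langle a+1\rangle}\to B^{\langle a\rangle}$ after smashing with $H\mathbb F_p$.

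This is the minimal Adams tower, with one copy of $H\mathbb F_p$ for each basis element of $I^a/I^{a+1}$. By construction, $B^{\langle a\rangle}$ is the cofiber of the presentation matrix of $I^a$ acting on suspensions of $B$.

For odd $p$, Theorem B now follows from Theorem A, (6) and (∗).

### The prime 2

Let $E=kgl_{(2)}$. We use the following known facts.

* There are commutative ring maps $MGL\to kgl\to H\mathbb Z$, given by the framed models of these spectra [EHKSY, HJNTY].
* The spectrum $kgl$ is very effective, $kgl/\beta\simeq H\mathbb Z$ for the Bott element $\beta$, and the resulting slice spectral sequence converges [Ba].

The motivic cohomology groups $H^{a,q}$ of $\mathbb Z$ and of $\mathbb Z[1/2]$ vanish for $a\ge2q$, except when $a=q=0$. So $\mathbf E=\mathcal G(E)$ is connective, with $\pi_0\mathbf E=\mathbb Z_{(2)}[\beta]$.

The formal group of $K$-theory has height one, so $v_1$ maps to a unit multiple of $\beta$. Choose the $y_d$, $d\ge2$, in the kernel of $L\to\pi_0\mathbf E$. Then $\pi_0\mathbf E=R$.

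The resulting map $M/(y_2,y_3,\dots)\to E$ is an equivalence modulo $v_1$, by Hopkins–Morel. Its cofiber is very effective and $v_1$-periodic, hence infinitely connective. It vanishes over every field, and so it is zero by [BHoy, Proposition B.3]. Thus $E$ is a form of $BPGL\langle1\rangle$; compare [Sp1].

Put $X=\boldsymbol\Gamma/(\eta_Ry_2,\eta_Ry_3,\dots)$. Then $|X|\simeq E\wedge E$, and the chains of $X$ over $\mathbf E$ are the Koszul complex of $z$ over $A$.

Here $\mathbf H=\mathcal G(H\mathbb F_2)$ is a commutative $\mathbf E$-algebra. In $\pi_0(\mathbf H\otimes_{\mathbf E}\boldsymbol\Gamma)$, each $\eta_Ry_d$ is either zero or one of the polynomial generators. So $\mathbf H\otimes_{\mathbf E}X$ is a sum of shifts of $\mathbf H$. Proposition 4(b), which does not require $\mathbf E$ to be good, gives $X\simeq\mathbf C\oplus\mathbf V$.

Theorem 8, with $\Bbbk$ the discrete ring $\mathbb Z_{(2)}$, identifies the chains of $\mathbf C$ with $\bigoplus_kN_k$. By (6) and (∗), $\mathbf C$ is the sum of the shifted cofibers of the presentation matrices of the ideals $I^{\nu_2(k!)}$. Realizing gives Theorem B. ∎
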